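# ON THE LAW OF LARGE NUMBERS AND THE CENTRAL LIMIT THEOREM FOR ADAPTIVE MCMC ALGORITHMS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the strong law of large numbers and the central limit theorem of Andrieu and Moulines for adaptive Markov chain Monte Carlo algorithms with reprojections. The proof uses no ergodic theorem for the individual kernels. Subtracting their common minorizing measure leaves a family of strict contractions, and a single pathwise martingale approximation then gives both results. The only limit theorems quoted in the proof are the classical strong law and central limit theorem for martingales. The argument also weakens the original conditions on the stepsizes and on the integrand.

**1. Introduction.** A Markov chain Monte Carlo (MCMC) algorithm estimates an integral $\pi(f)$ by the average
$$S_n(f)=\frac1n\sum_{k=1}^n f(X_k),$$
where $\{X_k\}$ is generated by a kernel that leaves $\pi$ invariant. One usually has a whole family $\{P_\theta\}$ of such kernels. An adaptive algorithm, such as that of Haario, Saksman and Tamminen [10], tunes $\theta$ during the run:
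$$X_{k+1}\sim P_{\theta_k}(X_k,\cdot),\qquad \theta_{k+1}=\theta_k+\gamma_{k+1}H(\theta_k,X_{k+1}).$$
The sequence $\{X_k\}$ is then no longer a Markov chain.

Andrieu and Moulines [1] analyzed this recursion, stabilized by reprojections. They assume a minorization condition, a drift condition with function $V$, Lipschitz dependence on $\theta$, and growth of $H$ of order at most $V^\beta$. Their main results are Theorems 8 and 9 of [1]. Under the same assumptions we prove the following, for $|f|\le CV^\alpha$.

1. If there are finitely many reprojections, $\gamma_k\to0$ and $\alpha<1$, then $S_n(f)\to\pi(f)$ almost surely (Theorem 5). Theorem 8 of [1] requires $\sum k^{-1}\gamma_k<\infty$ and $\alpha<1-\beta$.
2. If $\theta_k$ converges to a possibly random limit, $\sum_{k\le n}\gamma_k=o(\sqrt n)$ and $\alpha<1/2$, then $\sqrt n\,(S_n(f)-\pi(f))$ converges in law to a mixture of Gaussians (Theorem 6). Theorem 9 of [1] requires $\sum k^{-1/2}\gamma_k<\infty$ and $\alpha<(1-\beta)/2$.

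The proof in [1] starts from the quantitative geometric ergodicity theorem of Meyn and Tweedie [17] and Baxendale [2]. It estimates $P_\theta^n-P_{\theta'}^n$ to obtain regular solutions of Poisson's equation, proves maximal inequalities for an auxiliary stopped chain, and transfers them to the algorithm. Saksman and Vihola [19] and Fort et al. [7, 8] relax the uniformity in $\theta$, and again start from quantitative ergodicity bounds. The simplest treatment we know is that of Laitinen and Vihola [16]. Their detailed proofs take a simultaneous uniform ergodicity bound as a hypothesis, and concern bounded $f$ and a deterministic limiting variance. Carè et al. [4] derive the regularity of Poisson's equation from the ergodic theorem of Hairer and Mattingly [11]. That theorem needs minorization on a large sublevel set of $V$, which [1] does not assume.

Our proof omits the ergodicity bound and the comparison of iterates altogether. It rests on two observations. First, the residual kernels $R_\theta$ left by the minorization contract the weight $V+c$ for an explicit constant $c$, and $R_\theta-R_{\theta'}=P_\theta-P_{\theta'}$. Poisson's equation thus becomes a fixed point equation for a contraction that is Lipschitz in $\theta$. Second, $\sum_{k\le n}V^a(X_k)=O(n)$ almost surely for every $a<1$, and this one bound controls every remainder. We therefore need neither the auxiliary chain and its transfer argument nor the Burkholder, Birnbaum–Marshall and Dvoretzky inequalities invoked in [1].

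The individual tools have precedents, and the contribution here is the short route obtained by combining them. The martingale decomposition is that of [1] and goes back to stochastic approximation [3]. Its remainders are also treated pathwise in [7]. The residual kernel and formula (4) come from Nummelin's theory [18], and Glynn and Meyn [9] bound solutions of Poisson's equation directly from drift conditions. Contractivity of a residual kernel in a weighted norm serves as a hypothesis in Kartashov [15] and Vega-Amaya [20]. Hervé and Ledoux [14] derive it from drift and minorization for some power of $V$. We need every power, and get it by adding a constant to $V$, a device also used in [11]. Deducing pathwise bounds from a drift inequality and a martingale strong law is classical; see [5].

Section 2 defines the algorithm. Sections 3 and 4 prove the two theorems. The Appendix, which the proofs do not use, matches our expression for the variance with that of [1].

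**2. The algorithm and notation.** Let $\mathsf X$ be a measurable space and $\Theta\subset\mathbb R^{n_\theta}$ an open set, to which we adjoin a cemetery point $\theta_c$. The algorithm of [1] is specified by:

- Markov kernels $\{P_\theta,\theta\in\Theta\}$ on $\mathsf X$ and a function $H:\Theta\times\mathsf X\to\mathbb R^{n_\theta}$, jointly measurable in $(\theta,x)$;
- stepsizes $\gamma_0\ge\gamma_1\ge\cdots>0$;
- compact sets $\mathcal K_q\subset\operatorname{int}\mathcal K_{q+1}$, $q\ge0$, with union $\Theta$;
- a set $\mathsf K\subset\mathsf X$ and a measurable map $\Pi:\mathsf X\times(\Theta\cup\{\theta_c\})\to\mathsf K\times\mathcal K_0$.

Start from any fixed $(X_0,\theta_0)\in\mathsf X\times\Theta$, with counters $\kappa_0=\nu_0=0$. For $k\ge0$:

1. Put $(\bar X_k,\bar\theta_k)=\Pi(X_k,\theta_k)$ if $\nu_k=0$, and $(\bar X_k,\bar\theta_k)=(X_k,\theta_k)$ otherwise.
2. Draw $X_{k+1}\sim P_{\bar\theta_k}(\bar X_k,\cdot)$. Put $\theta_{k+1}=\bar\theta_k+\gamma_{\kappa_k+\nu_k}H(\bar\theta_k,X_{k+1})$, replaced by $\theta_c$ if it is outside $\Theta$.
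3. Put $(\kappa_{k+1},\nu_{k+1})=(\kappa_k,\nu_k+1)$ if $\theta_{k+1}\in\mathcal K_{\kappa_k}$, and $(\kappa_{k+1},\nu_{k+1})=(\kappa_k+1,0)$ otherwise.

Thus $\bar\theta_k\in\mathcal K_{\kappa_k}$ for all $k$, and $\kappa_\infty=\lim\kappa_k$ counts the reprojections after time $0$. We write $\{\mathcal F_k\}$ for the natural filtration.

For $W:\mathsf X\to[1,\infty)$, let $\|f\|_W=\sup|f|/W$, and let $\mathcal L_W$ be the Banach space of measurable $f$ with $\|f\|_W<\infty$. The letter $C$ denotes a finite deterministic constant that may change from line to line.

**3. Law of large numbers.**

3.1. *Assumptions and Poisson's equation.* Let $V:\mathsf X\to[1,\infty)$ be measurable. For a compact $\mathcal K\subset\Theta$, let $\mathrm{Lip}_a(\mathcal K)$ be the set of families $\{f_\theta,\theta\in\mathcal K\}$ of measurable functions such that
$$\|f_\theta\|_{V^a}\le C,\qquad \|f_\theta-f_{\theta'}\|_{V^a}\le C|\theta-\theta'|\qquad(\theta,\theta'\in\mathcal K).$$
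Such a family is continuous in $\theta$, hence jointly measurable. The assumptions of [1] are as follows.

(A1) The probability measure $\pi$ satisfies $\pi P_\theta=\pi$ for all $\theta$, and $\sup_{\mathsf K}V<\infty$. For each compact $\mathcal K\subset\Theta$ there are a measurable set $\mathsf C$, a probability measure $\varphi$ with $\varphi(\mathsf C)>0$, and constants $\epsilon,b\in(0,\infty)$, $\lambda\in[0,1)$ such that, for all $\theta\in\mathcal K$,
$$P_\theta(x,\cdot)\ge\epsilon\varphi\ \text{ and }\ P_\theta V(x)\le b\quad(x\in\mathsf C),\qquad P_\theta V(x)\le\lambda V(x)\quad(x\notin\mathsf C).$$

(A2) For each compact $\mathcal K\subset\Theta$ and each $a\in[0,1]$ there is $C$ such that
$$\|P_\theta h-P_{\theta'}h\|_{V^a}\le C\|h\|_{V^a}|\theta-\theta'|\qquad(h\in\mathcal L_{V^a},\ \theta,\theta'\in\mathcal K).$$

(A3) For some $\beta\in[0,1/2]$, the coordinates of $H$ belong to $\mathrm{Lip}_\beta(\mathcal K)$ for each compact $\mathcal K\subset\Theta$.

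By Jensen's inequality, (A1) gives
$$P_\theta V^a\le(\lambda V+b)^a\le\lambda^aV^a+b^a\qquad(\theta\in\mathcal K,\ 0<a\le1).\tag{1}$$

PROPOSITION 1. *Assume* (A1) *and* (A2). *Then $\pi(V)<\infty$. If $\mathcal K\subset\Theta$ is compact, $0<a\le1$ and $f\in\mathrm{Lip}_a(\mathcal K)$, there is $g\in\mathrm{Lip}_a(\mathcal K)$ such that*
$$g_\theta-P_\theta g_\theta=\bar f_\theta:=f_\theta-\pi(f_\theta)\qquad(\theta\in\mathcal K).\tag{2}$$
*For each $\theta$, the solution of* (2) *in $\mathcal L_V$ is unique up to an additive constant.*

PROOF. For $\theta\in\mathcal K$, define the nonnegative kernel
$$R_\theta(x,\cdot)=P_\theta(x,\cdot)-\epsilon\mathbf 1_{\mathsf C}(x)\varphi.$$
Put $c=b/\epsilon$, $W=V+c$ and $\rho=(\lambda+c)/(1+c)<1$. Since $V\ge1$,
$$R_\theta W\le(\lambda V+b\mathbf 1_{\mathsf C})+c(1-\epsilon\mathbf 1_{\mathsf C})=\lambda V+c\le\rho W.$$
The measure $R_\theta(x,\cdot)$ has mass at most one, so $R_\theta W^a\le\rho^aW^a$ by Jensen's inequality. The norm $\|\cdot\|=\|\cdot\|_{W^a}$, which is equivalent to $\|\cdot\|_{V^a}$, therefore satisfies
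$$\|R_\theta h\|\le\rho^a\|h\|.\tag{3}$$

Invariance of $\pi$ reads $\pi=\epsilon\pi(\mathsf C)\varphi+\pi R_\theta$. Iterate this identity. The remainder $\pi R_\theta^n$ has mass at most $\pi(1\wedge\rho^nW)$, which tends to $0$, so
$$\pi=\epsilon\pi(\mathsf C)\sum_{j\ge0}\varphi R_\theta^j.\tag{4}$$
In particular $\pi(\mathsf C)>0$. Applying (A1) at a point of $\mathsf C$ gives $\epsilon\varphi(V)\le b$, and then (4) gives $\pi(W)\le\epsilon\varphi(W)/(1-\rho)<\infty$. It follows that $\bar f\in\mathrm{Lip}_a(\mathcal K)$.

Set $g_\theta=\sum_{j\ge0}R_\theta^j\bar f_\theta$. By (3), the series converges, $\sup_{\theta\in\mathcal K}\|g_\theta\|<\infty$, and
$$g_\theta=\bar f_\theta+R_\theta g_\theta.$$
By (4), $\epsilon\pi(\mathsf C)\varphi(g_\theta)=\pi(\bar f_\theta)=0$. Hence $R_\theta g_\theta=P_\theta g_\theta$, which proves (2). Subtracting the fixed point equations at $\theta$ and $\theta'$ gives
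$$g_\theta-g_{\theta'}=R_\theta(g_\theta-g_{\theta'})+(P_\theta-P_{\theta'})g_{\theta'}+\bar f_\theta-\bar f_{\theta'}.$$
By (3) and (A2), $(1-\rho^a)\|g_\theta-g_{\theta'}\|\le C|\theta-\theta'|$.

Finally, if $h\in\mathcal L_V$ and $P_\theta h=h$, then $h-\varphi(h)$ is fixed by $R_\theta$. It vanishes by (3) with $a=1$. $\square$

3.2. *Martingale approximation and the strong law.* We quote two classical facts. Part (i) below follows from Chow's strong law ([12], Theorem 2.18). Part (ii) is the stable martingale central limit theorem ([12], Theorem 3.2 and Corollary 3.1; see also [13], Chapter 6), whose Lindeberg condition is implied by the moment bound.

THEOREM 2. *Let $\xi_k$ be $\mathcal F_{k+1}$-measurable, with $\mathbb E[\xi_k\mid\mathcal F_k]=0$ and $\sup_k\mathbb E|\xi_k|^p<\infty$. Put $M_n=\sum_{k=1}^n\xi_k$.*

(i) *If $p>1$, then $M_n/n\to0$ a.s.*

(ii) *Suppose that $p>2$ and $n^{-1}\sum_{k=1}^n\mathbb E[\xi_k^2\mid\mathcal F_k]\to\tau^2$ in probability, where $\tau\ge0$ is a finite random variable. Then, for every $\mathcal F_\infty$-measurable random vector $Y$, the pair $(M_n/\sqrt n,Y)$ converges in law to $(\tau N,Y)$, where $N$ is standard normal and independent of $(\tau,Y)$.*

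To handle the reprojections, fix $q\ge0$, take the constants of (A1) for $\mathcal K_q$, and set
$$\Omega_q=\{\kappa_\infty\le q\},\qquad I_k=\mathbf 1\{\kappa_k\le q,\ \nu_k\ne0\}.$$
When $I_k=1$, we have $\theta_k\in\mathcal K_q$, and the law of $X_{k+1}$ given $\mathcal F_k$ is $P_{\theta_k}(X_k,\cdot)$. A product containing $I_k$ is read as $0$ when $I_k=0$.

On $\Omega_q$ there is a last time $T$ with $\nu_T=0$. We use it only in pathwise estimates. For $k>T$ we have $I_k=1$ and $\nu_k=k-T$, so (A3) gives
$$|\theta_{k+1}-\theta_k|\le C\gamma_{k-T}V^\beta(X_{k+1}).\tag{5}$$
For $g\in\mathrm{Lip}_a(\mathcal K_q)$, define
$$\xi_k(g)=I_k\,[g_{\theta_k}(X_{k+1})-P_{\theta_k}g_{\theta_k}(X_k)],\qquad M_n(g)=\sum_{k=1}^n\xi_k(g).$$
Constants implicit in $O(\cdot)$ may depend on the sample path.

LEMMA 3. *Assume* (A1), *and let $0<a<1$.*

(i) *For $g\in\mathrm{Lip}_a(\mathcal K_q)$, the $\xi_k(g)$ are martingale differences bounded in $L^{1/a}$. In particular, $M_n(g)=o(n)$ a.s.*

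(ii) *Almost surely on $\Omega_q$, $\sum_{k=1}^nV^a(X_k)=O(n)$.*

PROOF. (i) Put $u_0=V(X_0)$ and $u_{k+1}=\mathbb E[V(X_{k+1})\mathbf 1\{\kappa_k\le q\}]$. The sequence $\kappa_k$ is nondecreasing and $V(\bar X_k)\le V(X_k)+\sup_{\mathsf K}V$. Conditioning on $\mathcal F_k$ therefore gives
$$u_{k+1}\le\lambda\Big(u_k+\sup_{\mathsf K}V\Big)+b,$$
so $\{u_k\}$ is bounded. Hence $I_kg_{\theta_k}(X_{k+1})$ is bounded in $L^{1/a}$, and so is its conditional expectation given $\mathcal F_k$. Their difference is $\xi_k(g)$, and Theorem 2(i) applies.

(ii) On $\Omega_q$, for $k>T$, (1) gives
$$V^a(X_{k+1})\le\lambda^aV^a(X_k)+b^a+\xi_k(V^a).$$
Summing over $T<k<n$ and using (i), we obtain $(1-\lambda^a)\sum_{k=1}^nV^a(X_k)\le nb^a+o(n)$. $\square$

PROPOSITION 4. *Assume* (A1)–(A3). *Let $0<a<1$ and $f\in\mathrm{Lip}_a(\mathcal K_q)$, and let $g$ be given by Proposition 1. Let $s>a$ and $0<\eta\le1$, with $a+\eta\beta<1$. Then, almost surely on $\Omega_q$,*
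$$\sum_{k=1}^nI_k\bar f_{\theta_k}(X_k)=M_n(g)+o(n^s)+O\Big(\sum_{k=1}^n\gamma_k^\eta\Big).\tag{6}$$
*In particular, if $\gamma_k\to0$, the left side is $o(n)$ almost surely on $\Omega_q$.*

PROOF. For $k>T$, equation (2) gives
$$\bar f_{\theta_k}(X_k)=\xi_k(g)+[g_{\theta_k}(X_k)-g_{\theta_{k+1}}(X_{k+1})]+(g_{\theta_{k+1}}-g_{\theta_k})(X_{k+1}).$$
Sum over $T<k\le n$. The indices $k\le T$ contribute only $O(1)$ to (6).

The bracketed terms telescope to $O(V^a(X_{n+1}))$. By Lemma 3(ii) with an exponent $r\in(a/s,1)$, this is $O(n^{a/r})=o(n^s)$.

Since $\mathcal K_q$ is bounded, $|\theta-\theta'|\le C|\theta-\theta'|^\eta$ on $\mathcal K_q$. By (5), the last term of the decomposition is then at most $C\gamma_j^\eta w_j$ in absolute value, where $j=k-T$ and $w_j=V^{a+\eta\beta}(X_{T+j+1})$. Lemma 3(ii) provides a finite random $D$ with $w_1+\dots+w_m\le Dm$ for all $m$. As $\gamma_j^\eta$ is nonincreasing, summation by parts gives
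$$\sum_{j=1}^n\gamma_j^\eta w_j\le D\sum_{j=1}^n\gamma_j^\eta.$$
This proves (6). For the last assertion, take $s=1$ and $\eta=1-a$, and use Lemma 3(i). $\square$

THEOREM 5. *Assume* (A1)–(A3), *$\gamma_k\to0$, and $\kappa_\infty<\infty$ a.s. If $f\in\mathcal L_{V^\alpha}$ for some $\alpha\in[0,1)$, then $S_n(f)\to\pi(f)$ a.s.*

PROOF. Apply the last assertion of Proposition 4 to $f_\theta\equiv f$, with $a\in(\alpha,1)$. On $\Omega_q$ we have $I_k=1$ for all large $k$, so $S_n(f)\to\pi(f)$ a.s. on $\Omega_q$. The union of the $\Omega_q$ has probability one. $\square$

REMARK 1. A nonincreasing positive sequence with $\sum k^{-1}\gamma_k<\infty$ tends to zero, so Theorem 5 contains Theorem 8 of [1]. It also allows, for example, $\gamma_k=1/\log(k+2)$.

**4. Central limit theorem.** Let $f\in\mathcal L_{V^\alpha}$ with $\alpha<1/2$. For $\theta\in\Theta$, let $g_\theta\in\mathcal L_V$ solve $g_\theta-P_\theta g_\theta=f-\pi(f)$, and define
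$$v_\theta=P_\theta(g_\theta^2)-(P_\theta g_\theta)^2,\qquad \sigma^2(\theta,f)=\pi(v_\theta).\tag{7}$$
By Proposition 1 with $a=1/2$, these quantities are finite. They do not depend on the choice of $g_\theta$, since adding a constant to $g_\theta$ leaves $v_\theta$ unchanged.

THEOREM 6. *Assume* (A1)–(A3) *and $\sum_{k=1}^n\gamma_k=o(\sqrt n)$. Suppose that $\theta_k$ converges a.s. to a $\Theta$-valued random variable $\theta_\infty$. Let $f\in\mathcal L_{V^\alpha}$ for some $\alpha\in[0,1/2)$, and put $U_n=\sqrt n\,(S_n(f)-\pi(f))$. Then*
$$(U_n,\theta_\infty)\xrightarrow{\ \mathcal D\ }(\sigma(\theta_\infty,f)N,\ \theta_\infty),\tag{8}$$
*where $N$ is standard normal and independent of $\theta_\infty$. In particular, the limit law of $U_n$ has characteristic function $\mathbb E[\exp(-\frac12\sigma^2(\theta_\infty,f)t^2)]$. If $\sigma(\theta_\infty,f)>0$ a.s., then $U_n/\sigma(\theta_\infty,f)$ converges in law to $\mathcal N(0,1)$.*

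PROOF. Almost surely $\theta_\infty\in\operatorname{int}\mathcal K_m$ for some $m$, so $\theta_k\in\mathcal K_m$ for all large $k$. From then on, $\kappa_k$ can increase only while $\kappa_k<m$. Hence $\kappa_\infty<\infty$ a.s., and $\mathbb P(\Omega_q)\to1$.

Fix $q$ and $a\in(\alpha,1/2)$, and take $g\in\mathrm{Lip}_a(\mathcal K_q)$ from Proposition 1. Since $a+\beta<1$, we may use (6) with $s=1/2$ and $\eta=1$. This gives
$$U_n-M_n(g)/\sqrt n\to0\qquad\text{a.s. on }\Omega_q.\tag{9}$$
By Lemma 3(i), the $\xi_k(g)$ are bounded in $L^{1/a}$, and $1/a>2$. Their conditional variances are
$$\mathbb E[\xi_k(g)^2\mid\mathcal F_k]=I_kv_{\theta_k}(X_k).$$

Squaring maps $\mathrm{Lip}_a(\mathcal K_q)$ into $\mathrm{Lip}_{2a}(\mathcal K_q)$. By (1) and (A2), the map $\{h_\theta\}\mapsto\{P_\theta h_\theta\}$ preserves both classes. Thus $v\in\mathrm{Lip}_{2a}(\mathcal K_q)$, and $\theta\mapsto\pi(v_\theta)=\sigma^2(\theta,f)$ is continuous on $\mathcal K_q$. Since $2a<1$ and $\gamma_k\to0$, the last assertion of Proposition 4 applies to $v$. Almost surely on $\Omega_q$,
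$$\frac1n\sum_{k=1}^nI_kv_{\theta_k}(X_k)=\frac1n\sum_{k=1}^nI_k\sigma^2(\theta_k,f)+o(1)\longrightarrow\sigma^2(\theta_\infty,f).$$
Off $\Omega_q$, we have $I_k=0$ for all large $k$, so the left side tends to $0$.

We can now apply Theorem 2(ii) with $\tau=\mathbf 1_{\Omega_q}\sigma(\theta_\infty,f)$ and $Y=(\theta_\infty,\mathbf 1_{\Omega_q})$. Together with (9), it shows that for every bounded Lipschitz function $\psi$,
$$\mathbb E[\mathbf 1_{\Omega_q}\psi(U_n,\theta_\infty)]\to\mathbb E[\mathbf 1_{\Omega_q}\psi(\sigma(\theta_\infty,f)N,\theta_\infty)].$$
Removing the indicators changes each side by at most $\mathbb P(\Omega_q^c)\sup|\psi|$. Letting $q\to\infty$ proves (8).

The function $\sigma(\cdot,f)$ is continuous on every $\mathcal K_q$, hence on $\Theta$. The last assertion follows from (8) by the continuous mapping theorem. $\square$

REMARK 2. By Kronecker's lemma, $\sum k^{-1/2}\gamma_k<\infty$ implies $\sum_{k\le n}\gamma_k=o(\sqrt n)$. Theorem 6 therefore contains Theorem 9 of [1], with the variance identified below.

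## APPENDIX: THE ASYMPTOTIC VARIANCE

In [1] the variance is written in terms of $\hat f_\theta=\sum_{j\ge0}(P_\theta^jf-\pi(f))$. The proof of Theorem 9 there obtains the value $\pi[P_\theta(\hat f_\theta^2)-(P_\theta\hat f_\theta)^2]$. Equation (38) of [1] displays $\pi[(\hat f_\theta-P_\theta\hat f_\theta)^2]$ instead. This is a misprint: it equals $\operatorname{Var}_\pi(f)$, which in general is not the asymptotic variance even without adaptation.

We check that the series $\hat f_\theta$ converges and differs from $g_\theta$ by a constant, so that the value obtained in [1] is (7). Fix $\theta$, drop it from the notation, and use the kernel $R$ from the proof of Proposition 1. The sum of the first $n$ terms of the series is $g-P^ng$. With $h=\epsilon\mathbf 1_{\mathsf C}=1-R1$, we have $\sum_{j\ge1}R^{j-1}h=1$ and
$$P^ng=R^ng+\sum_{j=1}^n(R^{j-1}h)\,t_{n-j},\qquad t_n:=\varphi(P^ng).\tag{10}$$
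Integration against $\varphi$ gives
$$t_n=d_n+\sum_{j=1}^np_jt_{n-j},\qquad d_n=\varphi(R^ng),\quad p_j=\varphi(R^{j-1}h).$$
Here $\sum|d_n|<\infty$, and $\{p_j\}$ is a probability distribution with $p_1=\epsilon\varphi(\mathsf C)>0$. Under these conditions, the discrete renewal theorem ([6], Section XIII.10) says that $t_n$ has a finite limit $t$. By dominated convergence in (10), $P^ng\to t$ pointwise, and so $\hat f=g-t$. This is the only place where the aperiodicity condition $\varphi(\mathsf C)>0$ is used.
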